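\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}
\title{The Exact Size of Dynamic Monopolies in High-Dimensional Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In $r$-bootstrap percolation, a vertex with at least $r$ active neighbors becomes active and remains so. A dynamic monopoly is a set of vertices whose activation eventually activates the whole graph. For $r\le d$, Jeger and Zehmakan found the minimum size of a dynamic monopoly in the torus $\T_n^d$ up to an error of $O(n^{r-2})$. We determine this size exactly, for every $n\ge3$, once $d$ exceeds a constant that depends only on $r$. The proof also gives the exact value for the grids $[n]^d$. The case $n=2$ answers a question of Morrison and Noel: their lower bound for the hypercube is tight for every $r$ in all sufficiently high dimensions.
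\end{abstract}
\noindent\textbf{\textit{Key Words:}} Bootstrap percolation, dynamic monopoly, percolating set, torus, hypercube, absorption

\section{Introduction}
A piece of news can reach a whole community from a few initial sources if people pass it on after hearing it from enough acquaintances. A basic model for this is \emph{$r$-bootstrap percolation} ($r$-BP). Some vertices of a graph $G$ are active at the start, and in each round every vertex with at least $r$ active neighbors becomes active for good. An initial set that activates all of $G$ is a \emph{dynamic monopoly}, or \emph{dynamo}. We write $m(G,r)$ for the minimum size of a dynamo.

This quantity has been studied most on tori, grids and hypercubes, beginning with Balogh and Pete~\cite{BP}. On the torus $\T_n^d$, with $d$ fixed and $n$ large, Balister, Bollob\'as, Johnson and Walters~\cite{BBJW} found the leading term for $d<r\le 2d$. For $r\le d$, the best lower bounds come from linear algebra. They are due to Morrison and Noel~\cite{MN} for grids and to Hambardzumyan, Hatami and Qian~\cite{HHQ} for tori. Jeger and Zehmakan~\cite{JZ} gave a construction with the same leading term, so that
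\begin{equation}\label{eq:JZ}
m(\T_n^d,r)=\frac1r\binom{d}{r-1}n^{r-1}+O(n^{r-2}).
\end{equation}
They also found the leading terms for a reversible version of the process.

Exact values are scarce. For grids they are known when $r=2$~\cite{BB}, for $[n]^d$ when $r=d$~\cite{W,PS}, and for large three-dimensional boxes when $r=3$~\cite{DNR}. For the hypercube $Q_d$, Morrison and Noel~\cite{MN} showed that their bound is tight when $r=3$. They asked whether it is tight for every $r$ once $d\ge d_0(r)$. Noel~\cite{Noel} recently proved tightness for $r=4$ and infinitely many $d$, and came within $O(d)$ of the bound for the other $d$. For general $r$, the upper bound of B\'erczi and Wagner~\cite{BW} exceeds the lower bound by a term of order $d^{r-2}$ (see~\cite{Noel}).

\textbf{Our contribution:} We prove that the linear-algebraic lower bound is the exact answer on tori, grids and hypercubes whenever $d\ge d_0(r)$ (see Table~\ref{tab} and Theorem~\ref{thm:main}). There is no divisibility condition on $d$ or $n$. Since $d_0(r)$ does not depend on $n$, the result applies in the setting of~\eqref{eq:JZ}, where $d$ is fixed and $n$ grows.

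\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|l|l|}
\hline
\textbf{graph} & \textbf{known for general $r$} & \textbf{exact value for $d\ge d_0(r)$}\\
\hline\hline
$\T_n^d$, $n\ge3$ & error $O(n^{r-2})$ \cite{JZ} & $\big\lceil\frac1r\sum_{j<r}(r-j)\,[z^j](1+(n-2)z+z^2)^d\big\rceil$\\
\hline
$[n]^d$, $n\ge2$ & lower bound \cite{MN} & $\big\lceil\frac1r\sum_{j<r}(r-j)\binom dj(n-1)^j\big\rceil$\\
\hline
$Q_d$ & error $O(d^{r-2})$ \cite{MN,BW} & $\big\lceil\frac1r\sum_{j<r}(r-j)\binom dj\big\rceil$\\
\hline
\end{tabular}
\caption{The minimum size of a dynamo in $r$-BP. Here $[z^j]$ extracts the coefficient of $z^j$. The upper bounds in the last column are new.}\label{tab}
\end{table}

In particular, for $r\ge2$ and $d\ge d_0(r)$ the error term in~\eqref{eq:JZ} is negative for large $n$. It equals
\[
-\frac2r\left((r-1)\binom d{r-1}-\binom d{r-2}\right)n^{r-2}+O(n^{r-3}).
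\]

Let us describe the proof. If the vertices are activated in increasing order of their coordinates, some of them have fewer than $r$ earlier neighbors. We record each missing neighbor by a \emph{token}. The lower bound says that an initially active vertex can replace at most $r$ tokens. We therefore need a dynamo that wastes fewer than $r$ tokens in total.

As in~\cite{JZ}, the main task is to activate the $(r-1)$-dimensional faces. We activate most of them in groups of $r$, using the diagonal dynamo of an $r$-dimensional cube~\cite{W,PS} and an approximate Steiner system on the set of directions. Steiner systems were used in this way for the hypercube by Balogh and Bollob\'as (see~\cite{BBMR}), and on two consecutive layers in~\cite{BW}. We treat the smaller faces by similar packings, corrected so that nothing is wasted. This leaves an irregular set of tokens, which we remove with a new gadget, called a \emph{pump}. Each initially active vertex of a pump replaces $r-1$ tokens of the pump and one almost arbitrary token elsewhere. Setting such gadgets aside in advance is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

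We do not compute $d_0(r)$, and we leave open the range $r\le d<d_0(r)$, which contains the question of~\cite{PS} about $m(\T_n^d,d)$. Some restriction is needed, at least for grids: $m(Q_5,4)=14$~\cite{MN}, while the formula gives $13$. Our construction relies on vertices staying active, so it does not improve the bounds of~\cite{JZ} for the reversible process.

\subsection{Preliminaries and Basic Definitions}
We call the initially active vertices \emph{seeds}. A vertex is \emph{reached} if it is eventually active. Adding seeds can only enlarge the set of reached vertices.

\begin{definition}[torus and grid]
Let $N\ge1$. Let $H$ be either the path $0,1,\dots,N$, or the cycle obtained from this path by adding a vertex $*$ (the \emph{star}) adjacent to $N$ and $0$. Let $G$ be the Cartesian product of $d$ copies of $H$. Thus $G=[n]^d$ with $n=N+1$, or $G=\T_n^d$ with $n=N+2$.
\end{definition}

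We order $H$ by $0<1<\dots<N<*$, and we write $\preceq$ for the coordinatewise order on $G$. If $x\prec y$ are adjacent, then $x$ is a \emph{lower neighbor} of $y$ and $y$ is an \emph{upper neighbor} of $x$. The \emph{support} of $x$ is $\supp(x)=\{i\in[d]:x_i\ne0\}$, and the elements of $[d]$ are called \emph{directions}. If $x$ and $y$ have disjoint supports, then $x+y$ is the vertex that agrees with each of them on its support and is $0$ elsewhere. We write $e_i$ for the $i$th unit vector, and $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$.

\begin{definition}[weight and tokens]
The \emph{weight} $w(x)$ is the number of lower neighbors of $x$. So a coordinate in $[N]$ contributes $1$ and a star contributes $2$. A vertex is \emph{light} if $w(x)\le r-2$, \emph{critical} if $w(x)=r-1$, and \emph{heavy} otherwise. It carries $\max\{0,r-w(x)\}$ \emph{tokens}. The total number of tokens is denoted by $\Phi$.
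\end{definition}

The entries in the last column of Table~\ref{tab} are $\lceil\Phi/r\rceil$. A lower neighbor of a critical vertex is either light, or critical with the same support. The critical vertices with a given support of size $r-1$ form a copy of $[N]^{r-1}$. If all light and critical vertices are reached, then so is every vertex, by induction on $\preceq$.

From now on $r$ is fixed and $d\to\infty$. All asymptotic notation is uniform in $N$.

\begin{definition}[sparse]
For a family $\M$ of nonempty subsets of $[d]$ of size at most $r$, let
\[
\Delta(\M)=\max_{X\subseteq[d]}|\{i\notin X:X+i\in\M\}|.
\]
We call $\M$ \emph{sparse} if $\Delta(\M)=o(d)$.
\end{definition}

For every $X$ and $j\ge1$, at most $\Delta(\M)d^{j-1}$ sets $J$ of size $j$ disjoint from $X$ satisfy $X\cup J\in\M$. We use three known results.

\begin{theorem}[Schulman, see~\cite{W}; Przykucki and Shelton~\cite{PS}]\label{thm:latin}
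The $N^{r-1}$ vertices of the grid $[N]^r$ whose coordinate sum is divisible by $N$ form a dynamo in $r$-BP.
\end{theorem}

\begin{theorem}[Ehard, Glock and Joos~{\cite[Theorem 1.2]{EGJ}}, with $\delta=1/2$]\label{thm:EGJ}
Consider a hypergraph of fixed uniformity with edge set $E$, where $|E|=d^{O(1)}$, all degrees are at most $d$ and all codegrees are at most $\sqrt d$. Suppose that we are given $d^{O(1)}$ functions $\omega:E\to\mathbb R_{\ge0}$, each satisfying $\omega(E)\ge d^{3/2}\max_e\omega(e)$. Then there is a matching $E'$ such that $\omega(E')=(1+o(1))\,\omega(E)/d$ for all of these functions, uniformly.
\end{theorem}

\begin{theorem}[Glock, K\"uhn, Lo and Osthus~{\cite[Theorem 1.2]{GKLO}}, with $p=1$]\label{thm:GKLO}
For $r\ge2$ there is $\eta>0$ such that the following holds for large $d$. Let $\mathcal B$ be a family of $(r-1)$-subsets of $[d]$ with $\Delta(\mathcal B)\le\eta d$. Then there are a family $\mathcal K$ of $r$-sets and a family $\mathcal L$ of $(r-1)$-sets with $\Delta(\mathcal L)=O(1)$ such that every $(r-1)$-set outside $\mathcal B\cup\mathcal L$ lies in exactly one member of $\mathcal K$, and no set of $\mathcal B\cup\mathcal L$ lies in any.
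\end{theorem}

\section{Results}
\begin{theorem}\label{thm:main}
For every $r\ge1$ there is $d_0(r)$ such that the following holds for all $d\ge d_0(r)$. If $G=\T_n^d$ with $n\ge3$, or $G=[n]^d$ with $n\ge2$, then $m(G,r)=\lceil\Phi/r\rceil$.
\end{theorem}

For $r=1$ both sides equal $1$, so we assume $r\ge2$. We deal with the small faces in Section~\ref{sec:light}, introduce pumps in Section~\ref{sec:pumps}, and assemble the dynamo in Section~\ref{sec:proof}. Three lemmas that only concern families of sets are proved in the appendix.

We start with the lower bound. It is known~\cite{MN,HHQ}, and we include the polynomial argument of~\cite{HHQ} to obtain it in the form we need.

\begin{lemma}\label{lem:lower}
For every $d$ we have $r\,m(G,r)\ge\Phi$.
\end{lemma}
\begin{proof}
Choose distinct reals $c_{i,ab}$, one for each direction $i$ and each edge $ab$ of $H$, and use them to color the edges of $G$. Let $W$ be the space of families $(P_y)_{y\in G}$ of polynomials in $X$ of degree less than $r$ such that the polynomials at the two ends of each edge agree at its color. If $r$ neighbors of $y$ carry the zero polynomial, then so does $y$. Hence an element of $W$ is determined by its restriction to a dynamo, and $\dim W\le r\,m(G,r)$.

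For a direction $i$ and $a,b\in H$, define $\phi^i_{a,b}$ as follows. It is $1$ if $a=0$, and it is $0$ if $b<a$. For $1\le a\le b\le N$ it is $X-c_{i,(a-1)a}$. For $a\in[N]$ and $b=*$ it is the polynomial of degree at most one that vanishes at $c_{i,0*}$ and agrees with $\phi^i_{a,N}$ at $c_{i,N*}$. Finally $\phi^i_{*,*}=(X-c_{i,0*})(X-c_{i,N*})$. For $x\in G$ and $0\le j<r-w(x)$, the family $P_y=X^j\prod_i\phi^i_{x_i,y_i}$ belongs to $W$. It vanishes unless $y\succeq x$, and at $y=x$ it is $X^j$ times a nonzero polynomial. These $\Phi$ families are therefore linearly independent.
\end{proof}

The next lemma allows a seed to replace a token that is far away from it.

\begin{lemma}\label{lem:cascade}
Let $y$ be critical and $z\succeq y$. Suppose that $z$ agrees with $y$ on $\supp(y)$, or that $z$ arises from $y$ by changing one coordinate from $N$ to $*$. Suppose also that $z$ or an upper neighbor of $z$ is a seed, and that all non-heavy vertices $x\preceq z$ other than $y$ are reached. Then $y$ is reached.
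\end{lemma}
\begin{proof}
Every $x\preceq z$ with $x\not\succeq y$ is reached, by induction on $\preceq$. Each $x$ with $y\preceq x\preceq z$ has at least $r-1$ lower neighbors of this kind. In the first case we obtain them by lowering a coordinate in $\supp(y)$. In the second case $x\in\{y,z\}$, and we take all lower neighbors other than $y$. So such an $x$ is reached as soon as one of its upper neighbors is. It follows that $z$ is reached, and we descend along edges from $z$ to $y$.
\end{proof}

\subsection{Activating the small faces}\label{sec:light}
In this section we replace, without waste, all tokens on supports of size at most $r-2$, apart from those of some critical vertices.

\begin{proposition}\label{prop:light}
For large $d$ there are a set $A_1$ of seeds and a sparse family $\M$ of sets of size at most $r-1$ with the following properties. Let $C$ be the set of critical vertices with support in $\M$. There are a subset $D\subseteq C$ and a linear order on $C$ extending $\preceq$ such that:
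\begin{enumerate}
\item[(i)] $A_1$ reaches all light vertices, and all critical vertices outside $C$ whose support has size at most $r-2$;
\item[(ii)] every $y\in C\setminus D$ is reached from $A_1$ together with the predecessors of $y$ in $C$;
\item[(iii)] $r|A_1|\le\Phi-|D|-N^{r-1}\,|\{T\subseteq[d]:|T|=r-1,\ T\notin\M\}|$.
\end{enumerate}
\end{proposition}

The \emph{type} of a vertex is obtained by replacing each coordinate in $[N]$ by its parity. So a type is a word in the letters $0$, \emph{odd}, \emph{even} and, on the torus, $*$. The support and weight of a type are defined as for vertices. When $N=1$ some types have no vertices, which does no harm. We need two lemmas, whose proofs are in the appendix.

\begin{lemma}\label{lem:blocks}
Let $1\le s\le r-2$ and let $\M$ be sparse. There is a family $\mathcal T$ of types, each with support of size $s+1$ and weight at most $r$, with the following properties.
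\begin{enumerate}
\item[(i)] The supports of these types are distinct and form a sparse family. Neither they nor their $s$-subsets belong to $\M$.
\item[(ii)] Let $\sigma$ be a type with support of size $s$. At most $\max\{0,r-w(\sigma)\}$ members of $\mathcal T$ arise from $\sigma$ by changing a $0$ to \emph{odd} or to $*$. Equality holds unless $\supp(\sigma)$ lies in a certain sparse family $\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:fresh}
Let $1\le s\le r-2$, let $\M$ be sparse and let $K$ be a constant. For each $s$-set $S\in\M$ we can choose a $K$-set $Y_S\subseteq[d]\setminus S$ such that the following holds, where $\mathcal N_S$ is the family of all subsets of $S\cup Y_S$ of size $s+1$ or $s+2$. The families $\mathcal N_S$ are disjoint from each other and from $\M$, their union is sparse, and $S$ is the only $s$-subset of $S\cup Y_S$ in $\M$.
\end{lemma}

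\begin{proof}[Proof of Proposition~\ref{prop:light}]
\emph{Paying for tokens.} Each seed will pay for $r$ tokens, and no token will be paid twice. The origin is a seed and pays its own tokens. Every other seed $x$ will have weight at most $r$. It pays its own $r-w(x)$ tokens and one further token for each of its $w(x)$ lower neighbors $z$. With one exception, described in Step (b) below, the vertex \emph{charged} for $z$ is
\begin{enumerate}
\item[(C1)] $z$ itself, if $z$ is not heavy;
\item[(C2)] the vertex obtained from $z$ by changing its last star to $N$, if $z$ is heavy and has a star;
\item[(C3)] $z-e_a$, if $z$ is heavy and has no star. This only occurs in Step (b), where a direction $a$ with $x_a=1$ is specified.
\end{enumerate}
In (C2) and (C3), the vertex $z$ has weight $r$ and arises from $x$ by lowering a coordinate with value in $\{2,\dots,N\}$. The charged vertex is then critical. We use the following observation.
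\begin{quote}
$(\dagger)$ Seeds of one type, using the same direction $a$ if any, never charge each other and never charge a vertex twice.
\end{quote}
Indeed, the type of a charged vertex differs from the type of the seeds in the lowered coordinate. In (C2) and (C3) it also differs in one other coordinate, which is known in advance. So the charged vertex determines the lowered coordinate, and hence both $x$ and $z$.

\emph{The construction.} We run stages $s=1,\dots,r-2$ and maintain a sparse family $\M$ of \emph{marked} sets, which is empty at first. At the start of stage $s$, every vertex with support of size at least $s$ that is a seed or has a paid token will have a marked support. Stage $s$ has two steps.

(a) Apply Lemma~\ref{lem:blocks} and make every vertex with type in $\mathcal T$ a seed. A vertex of type $\sigma$ with support of size $s$ is charged once for each member of $\mathcal T$ counted in part (ii) of the lemma. So it is not overcharged, and it is not charged at all if its support is marked. Every other charged vertex has the same support as the seed that charges it. This support was unmarked, so by $(\dagger)$ no token is paid twice. Now mark the supports of the types in $\mathcal T$ and the sets in $\mathcal E$. All tokens on unmarked supports of size $s$ have now been paid by distinct upper neighbors.

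(b) Apply Lemma~\ref{lem:fresh} with $K=r+r^23^s$. For each marked $s$-set $S$, choose in $Y_S$ distinct directions $a_t$ and $b(t,\sigma,j)$, where $t,j\in[r]$ and $\sigma$ ranges over the types with support $S$. Let $u$ be a light vertex with support $S$ and type $\sigma$, and let $c(u)\le r$ be the number of its unpaid tokens. For every $t\in[r]$ we add the seeds
\[
u+e_{a_t}+e_{b(t,\sigma,j)}\qquad\text{for }1\le j\le r-w(u)-1.
\]
If $t\le c(u)$, we also add the \emph{extra} seed given by $j=r-w(u)$. These seeds use $a=a_t$ in (C3). The exception to the charging rule is that an extra seed charges $u$ for its lower neighbor $u+e_{a_t}$.

In this way the tokens of $u$ and of each $u+e_{a_t}$ are all paid exactly once. Apart from these two vertices, a seed $u+e_{a_t}+e_b$ only pays tokens on supports in $\mathcal N_S$ that contain $b$ and no other direction of the form $b(\cdot)$. The seeds that use a given $b$ and a given $S$ have one type. So by $(\dagger)$ and Lemma~\ref{lem:fresh}, no token is paid twice. We finish the stage by marking all sets in the families $\mathcal N_S$. If $s=r-2$, we call the sets $S+b(t,\sigma,j)$ \emph{receiving}.

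After the last stage, we delete the sets of size $r$ from $\M$. Let $A_1$ be the set of seeds, and let $D$ be the set of vertices of $C$ whose token is unpaid. No token on an unmarked support of size $r-1$ has been paid, so (iii) holds.

\emph{Proof of (i).} We show that the light vertices are reached, by induction on the size $s$ of the support. The origin is a seed. A light vertex $u$ with an unmarked support of size $s$ has $r-w(u)$ seeds among its upper neighbors. So all such vertices are reached, by induction on $\preceq$.

Now let $S$ be a marked $s$-set. We show by induction on $\preceq$ that each light vertex $u$ with support $S$ is reached, together with all the vertices $u+e_{a_t}$. Apart from $u$, the vertex $u+e_{a_t}$ has $w(u)$ lower neighbors. They are the vertices $u'+e_{a_t}$, where $u'$ is a lower neighbor of $u$. If $\supp(u')=S$, then $u'+e_{a_t}$ is reached by induction. Otherwise it is a light vertex with an unmarked support of size $s$, and so it is reached as well.

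For $t\le c(u)$, the vertex $u+e_{a_t}$ also has $r-w(u)$ seeds among its upper neighbors, so it is reached. Unless $u$ is a seed, its tokens paid before Step (b) were paid by $r-w(u)-c(u)$ distinct upper neighbors, all of them seeds. Together with its $w(u)$ lower neighbors and the $c(u)$ vertices just found, this gives $u$ a total of $r$ reached neighbors. So $u$ is reached. For $t>c(u)$, the vertex $u+e_{a_t}$ now has $w(u)+1$ reached lower neighbors and $r-w(u)-1$ seeds above it, so it is reached too.

Finally, a critical vertex with an unmarked support of size at most $r-2$ has a seed among its upper neighbors. These vertices are reached by induction on $\preceq$.

\emph{Proof of (ii).} List the marked sets by increasing size, with the receiving sets last. Order $C$ first by support, according to this list, and then lexicographically. This order extends $\preceq$. Let $y\in C\setminus D$. We apply Lemma~\ref{lem:cascade}. If $y$ is a seed or was charged under (C1), we take $z=y$. Otherwise we take the heavy vertex $z$ for which $y$ was charged. We must check that every critical $x\preceq z$ with $x\ne y$ is covered by (i) or precedes $y$ in $C$. This is clear when $z=y$.

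In case (C2), we have $\supp(z)=\supp(y)$. The claim is clear if $x$ has a smaller support, so let $\supp(x)=\supp(y)$. Then some star of $z$ is lowered in $x$. Let $i$ be the position of the last star of $z$. If $x$ differs from $z$ before position $i$, then $x$ is lexicographically smaller than $y$. If not, then the lowered star is at position $i$, and $x\preceq y$.

In case (C3), we have $\supp(z)=S+a+b$ with $|S|=r-2$, and $y$ has the receiving support $S+b$. If $\supp(x)=S+b$, then $x\preceq y$. Otherwise $\supp(x)$ is $S+a$, or $S-i+a+b$ for some $i\in S$. These sets are marked and not receiving, so $x$ precedes $y$.
\end{proof}

\subsection{Pumps}\label{sec:pumps}
For the rest of the paper we write $\rho=r-1$.

\begin{definition}[pump]
A \emph{pump} is a set $U=\{a_1,\dots,a_\rho,b_1,\dots,b_{\rho-1}\}$ of $2\rho-1$ labeled directions. Its \emph{faces} are the $\rho$-sets
\[
F_k=\{b_1,\dots,b_k,a_{k+1},\dots,a_\rho\},\qquad 0\le k<\rho.
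\]
A \emph{unit} is a pair $(U,p)$ with $p\in[N]^\rho$. Let $v(p)$ be the vertex with support $U$ that has value $p_i$ in the directions $a_i$ and $b_i$. Let $y_k(p)$ be the vertex with support $F_k$ that agrees with $v(p)$ on $F_k$. We call $y_0(p),\dots,y_{\rho-1}(p)$ the \emph{vertices of the unit}.
\end{definition}

Each $y_k$ is an order isomorphism from $[N]^\rho$ onto the critical vertices with support $F_k$. So the units of a pump partition the tokens on its faces into groups of $r-1$. The next lemma shows that one seed can replace such a group and one more token. There is no relation between the coordinates of that token and $p$.

\begin{lemma}\label{lem:unit}
Let $(U,p)$ be a unit, and let $u$ be either the origin or a critical vertex with support disjoint from $U$. Suppose that $x=v(p)+u$ is a seed. Suppose also that every non-heavy vertex $x'\preceq x$ is reached, except possibly the vertices of the unit and, if it is critical, $u$. Then these vertices are reached too.
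\end{lemma}
\begin{proof}
Put $y_k=y_k(p)$ for $k<\rho$ and $y_\rho=u$. Put $z_0=x$ and $z_k=x-e_{a_k}$ for $1\le k\le\rho$. Then $z_k$ agrees with $y_k$ on $\supp(y_k)$. For $j<k$ we have $a_k\in F_j$, and hence $y_j\not\preceq z_k$. So we can apply Lemma~\ref{lem:cascade} to $y_k$ and $z_k$ for $k=\rho,\rho-1,\dots,0$ in turn. If $u$ is the origin, we skip the step $k=\rho$.
\end{proof}

To use this lemma, we need the critical vertices whose support meets both $U$ and $\supp(u)$ to be reached beforehand. Given a family $\M'$, we say that a set $Y\subseteq[d]$ \emph{clashes} with a pump $U$ if $Y\cap U\ne\emptyset$, or if some member of $\M'$ is contained in $Y\cup U$ and meets both $Y$ and $U$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:pumps}
Let $\M$ be a sparse family of sets of size at most $\rho$. For large $d$ there are a family $\U$ of $M\ge1$ pumps, a family $\mathcal K$ of $r$-sets, and a family $\M'$ obtained from $\M$ by adding $\rho$-sets, with the following properties.
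\begin{enumerate}
\item[(i)] Every $\rho$-set outside $\M'$ lies in exactly one member of $\mathcal K$, and no $\rho$-set of $\M'$ lies in any.
\item[(ii)] The faces of the pumps in $\U$ are all distinct and belong to $\M'\setminus\M$. A pump in $\U$ contains no member of $\M'$ other than its own faces.
\item[(iii)] Only $o(M)$ members of $\M'$ are not faces of pumps in $\U$.
\item[(iv)] Every set of at most $2\rho$ directions clashes with at most $M/(8r)$ pumps in $\U$.
\end{enumerate}
\end{lemma}

\subsection{Dynamos of minimum size}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower}, it suffices to find a dynamo $A$ with $r|A|\le\Phi+r-1$. Take $A_1,\M,C,D$ from Proposition~\ref{prop:light}, and then take $\U,M,\mathcal K,\M'$ from Lemma~\ref{lem:pumps}.

\emph{Cubes.} For each $I\in\mathcal K$, the vertices with support $I$ and no star induce a copy of $[N]^r$. Let $A_2$ be the union of the dynamos that Theorem~\ref{thm:latin} gives for these cubes. By Lemma~\ref{lem:pumps}(i), $r|A_2|$ is the number of tokens on supports of size $\rho$ outside $\M'$. Each critical vertex with such a support has an upper neighbor in one of the cubes. By Proposition~\ref{prop:light}(i) and induction on $\preceq$, we obtain:
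\begin{equation}\label{eq:free}
\text{$A_1\cup A_2$ reaches all light vertices and all critical vertices with support outside $\M'$.}
\end{equation}

\emph{Requests.} Let $D_0$ consist of $D$ and of all critical vertices whose support lies in $\M'\setminus\M$ and is not a face of a pump in $\U$. Let $Q=MN^\rho$ be the total number of units. A support carries at most $2^\rho N^\rho$ critical vertices, so $|D_0|=o(Q)$ by Lemma~\ref{lem:pumps}(iii).

List the units pump by pump, and lexicographically within each pump. Switch the first $q$ units \emph{on} and the others \emph{off}. At most one pump has units of both kinds, and we call it the \emph{partial} pump. The \emph{requests} are the vertices of $D_0$ and the vertices of the off units. Their number is
\[
R(q)=|D_0|+\rho(Q-q).
\]
The difference $q-R(q)$ is negative at $q=0$, is positive at $q=Q$, and increases in steps of $r$. So we can choose $q$ with $0\le q-R(q)\le r-1$. Then $q\ge\rho(Q-q)$, which gives $q\ge Q/2$. We add $q-R(q)$ \emph{dummy} requests, each represented by the origin. There are now exactly $q$ requests.

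\emph{Assigning requests to units.} Join each dummy request to all on units. Join every other request $u$ to the on units of those pumps that do not clash with $\supp(u)$. By Lemma~\ref{lem:pumps}(iv), a request is nonadjacent to at most $Q/(8r)$ on units.

Next consider an on unit of a pump $U$. If $U$ does not clash with a pump $U'$, then no face of $U'$ clashes with $U$. Applying Lemma~\ref{lem:pumps}(iv) to the set $U$, we see that the unit is nonadjacent to at most $|D_0|+\rho Q/(8r)\le Q/4$ requests. So this bipartite graph has parts of size $q$ and minimum degree at least $q/2$. By Hall's theorem it has a perfect matching.

We now form a list $\Lambda$ consisting of five consecutive parts:
\begin{enumerate}
\item the dummy requests;
\item the set $C$, in the order given by Proposition~\ref{prop:light};
\item the set $D_0\setminus D$;
\item the vertices of the off units outside the partial pump;
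\item the vertices of the off units of the partial pump.
\end{enumerate}
Each of the last three parts is ordered by a linear extension of $\preceq$. Every request appears in $\Lambda$. Adjacency to a unit depends only on its pump. We may therefore permute the matching within each pump, so that earlier units are matched to earlier entries of $\Lambda$. Let $A_3$ consist of the seeds $v(p)+u$, where $(U,p)$ is an on unit and $u$ is its request. Put $A=A_1\cup A_2\cup A_3$.

\emph{The size of $A$.} Each on unit pays the $r-1$ tokens of its own vertices, and also the token of its request unless this is a dummy. These are exactly the tokens of $D$ and the tokens on supports in $\M'\setminus\M$. Together with Proposition~\ref{prop:light}(iii) and the count for $A_2$, this gives
\[
r|A|\le\Phi+(q-R(q))\le\Phi+r-1.
\]

\emph{$A$ is a dynamo.} We prove by induction along $\Lambda$ that every entry is reached and that, if the entry is a request, the vertices of its unit are reached. An entry that is not a request lies in $C\setminus D$, and Proposition~\ref{prop:light}(ii) applies to it.

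Let $u$ be a request, matched to $(U,p)$. We verify the hypothesis of Lemma~\ref{lem:unit}. Let $x'\preceq v(p)+u$ be non-heavy and different from $u$ and from the vertices of $(U,p)$. By~\eqref{eq:free}, we may assume that $x'$ is critical and $\supp(x')\in\M'$. As $\supp(u)$ does not clash with $U$, the support of $x'$ is contained in $U$ or in $\supp(u)$.

If $\supp(x')\subseteq U$, then it is a face of $U$ by Lemma~\ref{lem:pumps}(ii). So $x'=y_k(p')$ for some $k$ and some $p'\ne p$ that is coordinatewise at most $p$. The unit $(U,p')$ comes before $(U,p)$. It is therefore on and matched to an earlier entry, and $x'$ is reached.

If $\supp(x')\subseteq\supp(u)$, then $x'\prec u$. For $u\in C$, this gives $x'\in C$, and $x'$ is an earlier entry. If $u$ is in one of the last three parts, then $x'$ has the same support as $u$. So $x'$ is an earlier entry, or else $u$ is in the fifth part and $x'$ is a vertex of an on unit of the partial pump. A pump clashes with its own faces, so that unit is matched to an entry in the first four parts. In either case $x'$ is reached.

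Lemma~\ref{lem:unit} now completes the induction. Every critical vertex with support in $\M'$ is an entry of $\Lambda$ or a vertex of an on unit. Together with~\eqref{eq:free}, this shows that all non-heavy vertices are reached. Hence $A$ is a dynamo.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:blocks}}
On the torus, let $\mu_k=\max\{0,\lceil(r-s-k)/2\rceil\}$. On the grid, let $\mu_0=r-s$ and $\mu_k=0$ for $k\ge1$. In both cases, a type $\sigma$ with support of size $s$ and with $k$ stars satisfies
\[
\max\{0,r-w(\sigma)\}=\mu_k+\mu_{k+1}.
\]
If $\supp(\sigma)\notin\M$, we give $\sigma$ the \emph{slots} $(\sigma,\ell,j)$, where $\ell\in\{k,k+1\}$ and $1\le j\le\mu_\ell$. Call an $(s+1)$-set \emph{admissible} if neither it nor any of its $s$-subsets is in $\M$.

We define an auxiliary hypergraph. It has an edge for each pair $(\tau,j)$, where $\tau$ is a type with admissible support and with at least one entry \emph{odd} or $*$, and where $1\le j\le\mu_\ell$ for the number $\ell$ of stars of $\tau$. Since $\mu_\ell\ge1$, we have $w(\tau)=s+1+\ell\le r$. The edge consists of
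\begin{itemize}
\item the set $\supp(\tau)$, regarded as a single vertex;
\item the slots $(\sigma,\ell,j)$, where $\sigma$ arises from $\tau$ by changing one entry \emph{odd} or $*$ to $0$;
\item enough private vertices to bring its size to $s+3$.
\end{itemize}
A slot $(\sigma,\ell,j)$ lies in exactly one edge for each admissible superset of $\supp(\sigma)$, because $\ell$ determines whether the new entry is \emph{odd} or $*$. As $\M$ is sparse, the slot has degree $(1-o(1))d$, and at most $d$. All other degrees are $O(1)$. Two slots in a common edge determine the support of that edge, so all codegrees are $O(1)$.

We apply Theorem~\ref{thm:EGJ} with two kinds of functions. For an $(s-1)$-set $X$, let $n_X$ be the number of slots whose support contains $X$, and let $\omega_X(e)$ be the number of such slots in the edge $e$. Then either $n_X=0$ or, as is the case for large $d$, $n_X=\Theta(d)$. Moreover $\omega_X(E)=(1-o(1))\,d\,n_X$. So the matching covers all but $o(d)$ of these slots. It follows that the $s$-sets that are in $\M$ or support an uncovered slot form a sparse family $\mathcal E$.

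For an $s$-set $S$, there are $O(d)$ edges whose support contains $S$. The hypergraph has $\Omega(d^2)$ edges, so we can extend these to a set of $\lceil d^{3/2}\rceil$ edges and use its indicator function. The matching then has $O(\sqrt d)$ edges whose support contains $S$.

Let $\mathcal T$ consist of the types of the matching edges. Their supports are distinct and admissible, and we have just shown that they form a sparse family. This proves (i). The number counted in (ii) is the number of covered slots of $\sigma$, which proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:fresh}}
We treat the $s$-sets $S\in\M$ one at a time. Call a $K$-set $Y\subseteq[d]\setminus S$ \emph{valid} if no subset of $S\cup Y$ that meets $Y$ and has size $s$, $s+1$ or $s+2$ belongs to $\M$ or to an earlier family $\mathcal N_{S'}$. Choose $Y_S$ uniformly among the valid sets. Let $t=\lceil\sqrt d\rceil$, and stop if some set $X$ of size $s$ or $s+1$ is contained in $t$ of the sets $S\cup Y_S$.

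Until we stop, the union of the families $\mathcal N_S$ has $\Delta=O(\sqrt d)$. Hence a proportion $1-o(1)$ of all $K$-sets is valid. So, whatever the earlier choices, $X\subseteq S\cup Y_S$ holds with conditional probability $O(d^{-|X\setminus S|})$. For $|X|\in\{s,s+1\}$, there are $O(d^j)$ sets $S$ of size $s$ with $|X\setminus S|=j$. These bounds on the conditional probabilities therefore sum to at most a constant $B$.

A union bound over sets of $t$ steps shows that a given $X$ stops the process with probability at most $B^t/t!$. There are only $O(d^{s+1})$ sets $X$, so with positive probability the process never stops. The resulting sets $Y_S$ have the required properties.\qed

\subsection{Proof of Lemma~\ref{lem:pumps}}
Let $\varepsilon>0$ be a constant, small in terms of $r$. Let $\U_0$ be a maximal family of $(2\rho-1)$-sets subject to three conditions: no member contains a set of $\M$, every $\rho$-set lies in at most one member, and every $(\rho-1)$-set lies in at most $\varepsilon d$ members.

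By maximality, every $(2\rho-1)$-set contains a set of $\M$, or a $\rho$-set that already lies in a member, or a $(\rho-1)$-set that already lies in $\lfloor\varepsilon d\rfloor$ members. For a uniformly random $(2\rho-1)$-set, these events have probabilities $o(1)$, $O(|\U_0|/d^\rho)$ and $O(|\U_0|/(\varepsilon d^\rho))$, with constants independent of $\varepsilon$. Hence $|\U_0|\ge c\,\varepsilon d^\rho$, where $c>0$ depends only on $r$. Also, for $1\le j<\rho$, every $j$-set lies in at most $\varepsilon d^{\rho-j}$ members.

Label each member of $\U_0$ arbitrarily as a pump. Let $\mathcal B$ consist of the faces of these pumps and the $\rho$-sets of $\M$. Then $\Delta(\mathcal B)\le\rho\varepsilon d+o(d)\le\eta d$, so Theorem~\ref{thm:GKLO} gives families $\mathcal K$ and $\mathcal L$. Put $\M'=\M\cup\mathcal B\cup\mathcal L$, so that $\Delta(\M')\le2\rho\varepsilon d$. Let $\U$ consist of the pumps of $\U_0$ that contain no set of $\mathcal L$. At most $|\mathcal L|=O(d^{\rho-1})$ pumps are discarded, and hence $M=|\U|\ge c\,\varepsilon d^\rho/2$.

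Properties (i) and (ii) hold by construction. A member of $\M'$ that is not a face of a pump in $\U$ belongs to $\M$, belongs to $\mathcal L$, or is a face of a discarded pump. There are $o(d^\rho)$ such sets, which gives (iii).

For (iv), let $|Y|\le2\rho$. Only $O(d^{\rho-1})$ pumps meet $Y$. Any other pump that clashes with $Y$ contains a $j$-set $J$ with $1\le j<\rho$ such that $X\cup J\in\M'$ for some $X\subseteq Y$. For given $X$ and $j$ there are at most $2\rho\varepsilon d^j$ such sets $J$, and each lies in at most $\varepsilon d^{\rho-j}$ pumps. So the number of pumps that clash with $Y$ is at most
\[
2^{2\rho+1}\rho^2\varepsilon^2d^\rho+O(d^{\rho-1}).
\]
This is at most $M/(8r)$ when $\varepsilon$ is small enough and $d$ is large.\qed

\end{document}
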